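\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\newtheoremstyle{slthm}{}{\baselineskip}{\slshape}{\parindent}{\scshape}{.}{ }{}
\theoremstyle{slthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Large cycles: a short proof]
{A short proof of large cycles in the weighted interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"ornberg showed that the interchange process on the complete graph,
weighted by $\theta^{\#\mathrm{cycles}}$ with $\theta>1$, has cycles of
order $n$ at time $\la/n$ whenever $\la>\theta$. We give a short,
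self-contained proof by counting the transpositions within the largest
cycles. It works for all $\theta>0$.
\end{abstract}

\maketitle

\section{Introduction}

Shuffle a deck of $n$ cards by repeatedly exchanging two of them, chosen
at random. This is the interchange process on the complete graph.
Schramm~\cite{schramm} proved that after $cn$ exchanges, with $c>1/2$,
the resulting permutation is very likely to contain a cycle of size
comparable to $n$.

A natural variant gives each outcome an additional weight $\theta$ for
every cycle. By the work of T\'oth~\cite{toth}, the choice $\theta=2$
describes the quantum Heisenberg ferromagnet, with large cycles playing
the part of magnetic order. Bj\"ornberg~\cite{bjo} established large
cycles for every real $\theta>1$, by reducing the problem to a version of
Schramm's argument. The purpose of this note is to prove his theorem
directly. We need only an identity for products of random transpositions
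and a union bound.

\subsection{Model and main result}

Write $V=\{1,\dotsc,n\}$ and $E=\binom V2$, and fix $\beta>0$. Under the
measure $\PP_1$, the configuration $\om$ consists of an independent
rate~1 Poisson process on $[0,\beta]$ for each edge $xy\in E$. Each point
on $xy$ stands for the transposition $(x,y)$. If these transpositions are
$\tau_1,\dotsc,\tau_N$ in order of time, we set
\[
\pi=\pi(\om)=\tau_N\dotsb\tau_1 .
\]
For a permutation $\sigma$ of $V$, let $\ell(\sigma)$ be its number of
cycles, fixed points included. We list the cycles as
$\cC_1(\sigma),\cC_2(\sigma),\dotsc$ from largest to smallest, ordering
cycles of equal size by their least elements. For $\theta>0$ the weighted
measure $\PP_\theta$ is defined by
\[
\frac{d\PP_\theta}{d\PP_1}=\frac{\theta^{\ell(\pi)}}{Z},
\qquad Z=\EE_1\big[\theta^{\ell(\pi)}\big].
\]
Throughout, $\beta=\la/n$ for a constant $\la>0$.

\begin{theorem}\label{main-thm}
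Suppose that $\la>\theta>0$. Given $\eps>0$, one can find $\delta>0$ such
that
\[
\PP_\theta\big(|\cC_1(\pi)|\geq\delta n\big)\geq 1-\eps
\]
for all sufficiently large $n$.
\end{theorem}

For $\theta>1$ this is \cite[Theorem~1.1]{bjo}, and for $\theta=1$ it is
due to Schramm. We have not found the case $\theta<1$ in the literature.
The condition $\la>\theta$ is sharp for $\theta\leq1$
(Remark~\ref{sharp-rk}), but not for integers $\theta\geq3$ if one asks
only for the transition in the free energy~\cite{bjo-free}.

Here is the idea. Suppose that all cycles are small, and consider the $k$
vertices lying in the largest ones, where $k$ is a small multiple of $n$.
There are about $kn$ ways to transpose one of them with a vertex outside
this set. Doing so merges two cycles, at the cost of a factor $1/\theta$,
and the merged cycle is again among the largest. By Lemma~\ref{conj-lem},
this means that the set contains on average about
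$\beta kn/\theta=(\la/\theta)k$ transpositions of $\om$. On the other
hand, $\om$ is so sparse that no set of $k$ vertices contains
substantially more than $k$ transpositions. These two facts conflict when
$\la>\theta$.

\subsection{Relation to earlier proofs}

The proof in~\cite{bjo} colours the cycles at random, following
Bollob\'as, Grimmett and Janson~\cite{bgj}, and identifies those of one
colour with the cycles of an unweighted process composed with a fixed
permutation. It then adapts three lemmas of~\cite{schramm}, which start
from the Erd\H{o}s--R\'enyi giant component and follow cycles as they
grow from mesoscopic to macroscopic size. Adamczak, Kotowski and
Mi{\l}o\'s~\cite{akm} extended Schramm's method to the weighted model on
the Hamming graph. For $\theta=1$, Berestycki~\cite{berestycki} gave an
elementary proof that a large cycle occurs at some time before the given
one, and Berestycki and Kozma~\cite{bk} treated a fixed time using
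representation theory. Our proof uses no colouring, no giant component
and no evolution in time.

The closest earlier arguments are those of
Poudevigne-Auboiron~\cite{poudevigne} and Klippel~\cite{klippel}, for
models on sparse random graphs. The idea of combining a count of mergers
with the sparsity of small sets appears in their work. They use sparsity
of the underlying graph to bound a time derivative. This gives a large
cycle with probability bounded away from zero, after averaging over time
unless $\theta\in\{2,3,\dotsc\}$. We instead apply sparsity to the
transpositions themselves, within a set selected by $\pi$.

The two tools are variants of standard ones. Lemma~\ref{conj-lem} is the
Mecke formula for Poisson processes~\cite[Chapter~4]{lp}, combined with
the familiar device of moving a transposition through a product by
conjugation. Proposition~\ref{sparse-prop} is the usual first-moment bound
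for dense subgraphs, combined with a comparison between $\PP_\theta$ and
$\PP_1$ of the kind used in~\cite{akm,guw}. Both are proved in full below.

\subsection*{Outline and notation}

Section~\ref{conj-sect} contains the conjugation-lemma.
Section~\ref{large-sect} contains the sparsity bound and the proof of
Theorem~\ref{main-thm}.

We write $\EE_\theta$ for expectation under $\PP_\theta$, and put
$\Theta=\max(\theta,1/\theta)$ and $t_+=\max(t,0)$. The number of points
of $\om$ on the edge $xy$ is $N_{xy}$. For $S\subseteq V$, we let $N(S)$
be the sum of $N_{xy}$ over the edges with both endpoints in $S$.

\section{Conjugation-lemma}
\label{conj-sect}

Recall the effect of multiplying a permutation $\sigma$ by
$\tau=(x,y)$. If $x$ and $y$ lie in different cycles of $\sigma$, then
these merge into one cycle of $\tau\sigma$. Otherwise their common cycle
splits in two. All other cycles are unchanged. In particular
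$\ell(\tau\sigma)=\ell(\sigma)\pm1$.

\begin{lemma}\label{conj-lem}
Let $xy\in E$ and $\tau=(x,y)$. For every real function $f$ on the
permutations of $V$,
\[
\EE_\theta\big[N_{xy}\,f(\pi)\big]
=\beta\,\EE_\theta\big[\theta^{\ell(\tau\pi)-\ell(\pi)}f(\tau\pi)\big].
\]
\end{lemma}

Informally, an occurrence of $\tau$ anywhere in the product may be traded
for one that is applied last.

\begin{proof}
First take $\theta=1$. Then $N$ is Poisson with mean $\beta|E|$, and given
$N=j$ the transpositions $\tau_1,\dotsc,\tau_j$ are independent and
uniform. Fix $i\leq j$ and condition also on $\tau_i=\tau$, an event of
probability $1/|E|$. We then have
\[
\pi=\tau\cdot(\tau\tau_j\tau)\dotsb(\tau\tau_{i+1}\tau)\,
\tau_{i-1}\dotsb\tau_1 .
\]
Conjugation by $\tau$ permutes the set of transpositions, so the $j-1$
factors to the right of the first $\tau$ are independent and uniform.
Summing over $i$ gives
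\[
\EE_1\big[N_{xy}f(\pi)\mid N=j\big]
=\frac{j}{|E|}\,\EE_1\big[f(\tau\pi)\mid N=j-1\big].
\]
Multiply by $\PP_1(N=j)=(\beta|E|/j)\,\PP_1(N=j-1)$ and sum over
$j\geq1$. The result is $\EE_1[N_{xy}f(\pi)]=\beta\,\EE_1[f(\tau\pi)]$.
For general $\theta$, apply this identity to the function
$\theta^{\ell}f/Z$.
\end{proof}

\section{Large cycles}
\label{large-sect}

We will use Lemma~\ref{conj-lem} to bound from below the number of
transpositions inside a certain random set. We begin with an upper bound
which holds for all sets of a given size simultaneously.

\subsection{Transpositions in small sets}

Let $M_k$ be the maximum of $N(S)$ over all $S\subseteq V$ with $|S|=k$.

\begin{proposition}\label{sparse-prop}
Let $\rho>1$. If $a>0$ is small enough, depending only on $\rho$, $\la$
and $\theta$, then for all integers $1\leq k\leq an$ we have
\[
\EE_\theta\big[(M_k-\rho k)_+\big]\leq 1 .
\]
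\end{proposition}

\begin{proof}
Put $s=n/k\geq1/a$, and take $a$ so small that $s\geq e$ and
$s^{\rho-1}\geq e^{1+\Theta\la}$.

Fix a set $S$ of size $k$, and let $\pi'$ be the permutation obtained
from $\om$ after deleting all points on edges within $S$. Deleting one
factor from a product of transpositions multiplies the product by a
conjugate of that factor, and so changes $\ell$ by one. Hence
$\theta^{\ell(\pi)}\leq\Theta^{N(S)}\theta^{\ell(\pi')}$.
Under $\PP_1$, the variable $N(S)$ is independent of $\pi'$ and is Poisson
with mean $\mu=\beta\binom k2$. Therefore
\[
\EE_1\big[\theta^{\ell(\pi)}s^{N(S)}\big]
\leq e^{\mu(\Theta s-1)}\,\EE_1\big[\theta^{\ell(\pi')}\big],
\qquad
Z\geq e^{-\mu}\,\EE_1\big[\theta^{\ell(\pi')}\big],
\]
where the second bound comes from the event $N(S)=0$. Dividing, and using
$\mu s\leq\la k$, we get $\EE_\theta[s^{N(S)}]\leq e^{\Theta\la k}$.
There are $\binom nk\leq(es)^k$ choices of $S$, so
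\[
\EE_\theta\big[s^{M_k}\big]\leq (es)^k e^{\Theta\la k}\leq s^{\rho k}.
\]
The claim follows because $t_+\leq s^t$ for all real $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-thm}}

Choose $\rho$ with $1<\rho<\la/\theta$. Then choose $a>0$ so small that
Proposition~\ref{sparse-prop} applies and
\[
\kappa:=(1-3a)\la/\theta>\rho .
\]
Put $q=\rho/\kappa<1$ and $k=\lfloor an\rfloor$. We assume $an\geq1$, so
that $k\geq an/2$. Writing $u(m)=\PP_\theta(|\cC_1(\pi)|\leq m)$, we will
show that
\begin{equation}\label{doubling}
u(m)\leq q\,u(2m)+1/k
\qquad\text{for all integers }1\leq m\leq ak .
\end{equation}

Fix such an $m$. For any permutation $\sigma$, arrange $V$ in a list by
writing down the elements of $\cC_1(\sigma)$ in increasing order, then
those of $\cC_2(\sigma)$, and so on. Let $T(\sigma)$ be the set of the
first $k$ entries. For $xy\in E$ define
\[
f_{xy}(\sigma)=
\one\big\{x,y\in T(\sigma)\text{ and }|\cC_1(\sigma)|\leq2m\big\}.
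\]
We apply Lemma~\ref{conj-lem} to $f_{xy}$, with $\tau_{xy}=(x,y)$, and sum
over the edges:
\begin{equation}\label{count}
\EE_\theta\big[N(T(\pi))\,\one\{|\cC_1(\pi)|\leq2m\}\big]
=\beta\,\EE_\theta\Big[\sum_{xy\in E}
\theta^{\ell(\tau_{xy}\pi)-\ell(\pi)}f_{xy}(\tau_{xy}\pi)\Big].
\end{equation}
Since $N(T(\pi))\leq\rho k+(M_k-\rho k)_+$,
Proposition~\ref{sparse-prop} shows that the left side
of~\eqref{count} is at most $\rho k\,u(2m)+1$.

For the right side, suppose that $|\cC_1(\pi)|\leq m$. Take $x$ among the
first $k-2m$ entries in the list of $\pi$, and $y$ among the last $n-k$.
Each cycle fills at most $m$ consecutive places, so $x$ and $y$ lie in
different cycles. In $\tau_{xy}\pi$ these merge into a cycle $\cC$ of size
at most $2m$, and the other cycles stay the same. Any cycle ahead of
$\cC$ in the new list is at least as large as $\cC$. It is therefore
strictly larger than the old cycle of $x$, and was ahead of $x$ in the old
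list. Thus fewer than $k-2m$ entries precede $\cC$ in the new list, which
gives $\cC\subseteq T(\tau_{xy}\pi)$. We conclude that
$f_{xy}(\tau_{xy}\pi)=1$, and that the edge $xy$ contributes exactly
$1/\theta$ to the sum in~\eqref{count}.

The number of such edges is
\[
(k-2m)(n-k)\geq(1-2a)(1-a)kn\geq(1-3a)kn ,
\]
and all other terms are nonnegative. As $\beta=\la/n$, the right side
of~\eqref{count} is at least $\kappa k\,u(m)$. So
$\kappa k\,u(m)\leq\rho k\,u(2m)+1$, and~\eqref{doubling} follows since
$\kappa>1$.

Finally, given $\eps>0$, choose $j\geq1$ with $q^j\leq\eps/2$. Put
$\delta=2^{-j}a^2$ and $m=\lfloor\delta n\rfloor$. For large $n$ we have
$m\geq1$ and $2^{j-1}m\leq a^2n/2\leq ak$. We may thus
apply~\eqref{doubling} at $m,2m,\dotsc,2^{j-1}m$, obtaining
\[
\PP_\theta\big(|\cC_1(\pi)|<\delta n\big)\leq u(m)
\leq q^j+\frac{1}{(1-q)k}.
\]
This is at most $\eps$ once $n$ is large enough.\qed

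\begin{remark}\label{sharp-rk}
For $\theta\leq1$ the threshold in Theorem~\ref{main-thm} cannot be
lowered. This follows from the standard comparison with percolation
(cf.~\cite[Theorem~6.1]{guw}). Deleting the points on $j$ given edges, as
in the proof of Proposition~\ref{sparse-prop}, shows that all of these
edges carry a point with $\PP_\theta$-probability at most
$(e^{\Theta\beta}-1)^j$. Any two vertices in one cycle of $\pi$ are joined
by a self-avoiding path of edges carrying points. The cycle through a
given vertex therefore has expected size at most
$\sum_{j\geq0}n^j(e^{\Theta\beta}-1)^j$, which stays bounded as
$n\to\infty$ if $\Theta\la<1$. Summing over the vertices gives
$\EE_\theta[|\cC_1(\pi)|^2]=O(n)$ in that case.

When $\theta\leq1$, the condition $\Theta\la<1$ reads $\la<\theta$. Hence
the critical value for cycles of order $n$ equals $\theta$ for all
$0<\theta\leq1$, in agreement with the conjecture recorded
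in~\cite[Section~1]{akm}.
\end{remark}

\end{document}
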